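\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bfSigma}{\mathbf{\Sigma}}
\newcommand{\bfPi}{\mathbf{\Pi}}
\DeclareMathOperator{\Sp}{DgSp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\Adj}{\mathrm{Adj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}

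\begin{document}

\title[Linear orders and jumps of degree spectra]{Linear Orders are not Universal for Degree Spectra after any Number of Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a countable graph whose degree spectrum differs from that of every linear order, and continues to differ when any computable ordinal number of jumps is applied to either side. The classical restrictions on spectra of linear orders disappear at the second jump, and the known obstructions at higher levels apply only to uniform codings or to particular ones.

More generally, for every countable family of Borel maps there is a structure which cannot be translated into a linear order and back using maps from the family, even if the map may depend on the copy. In contrast, every structure has the same hyperjump spectrum as a linear order.

The example is a generic graph with labelled vertices, coded by $\Sigma_{\lambda+1}$ formulas for a limit ordinal $\lambda$.
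\end{abstract}

\maketitle

\section{Introduction}

Friedman and Stanley \cite{FS89} proved that the isomorphism problem for any class of countable structures reduces to the one for linear orders. This leaves open how much of the behavior of arbitrary structures can actually be found among linear orders. For several invariants the answer is that all of it can, once the first few levels of the hierarchy are set aside. For example, Gonzalez and Rossegger \cite{GR23} and Gonzalez, Harrison-Trainor, and Ho \cite{GHTH} classified the Scott complexities of linear orders. The complexity $\Sigma_3$ is missing, but every higher complexity which occurs at all occurs for a linear order, the last case being $\Sigma_{\lambda+1}$ for $\lambda$ a limit ordinal. This paper is about the corresponding problem for the computational content of a structure.

\begin{definition}
The \emph{degree spectrum} $\Sp(\A)$ of a structure $\A$ is the collection of sets which compute a copy of $\A$. For a computable ordinal $\alpha$, the \emph{$\alpha$th jump spectrum} $\Sp_\alpha(\A)$ is the set of Turing degrees of the sets $X^{(\alpha)}$ with $X \in \Sp(\A)$.
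\end{definition}

Every degree spectrum is the spectrum of a graph \cite{HKSS}. Linear orders are more restricted. Richter \cite{Ri81} showed that if the spectrum of a linear order has a least degree then that degree is $\mathbf{0}$, and Knight \cite{Kn86} showed that if its first jump spectrum has a least degree then that degree is $\mathbf{0}'$. These restrictions stop at the second jump. For computable $\alpha \geq 2$, every degree above $\mathbf{0}^{(\alpha)}$ is the least element of the $\alpha$th jump spectrum of a linear order \cite{AJK,DK92}. Linear orders also realize the non-low$_n$ degrees for $n \geq 2$ \cite{FHKKM} and the non-hyperarithmetic degrees \cite{GMS}. It is therefore natural to ask whether there is an $\alpha$ such that every structure has the same $\alpha$th jump spectrum as some linear order.

Several results limit what can be coded in linear orders at higher levels. The closest to ours is due to Harrison-Trainor and Montalb\'an \cite{HTM}, who showed that a structure cannot always be computably recovered from its tree of tuples, which is the object behind the Friedman--Stanley reduction. Knight, Soskova, and Vatev \cite{KSV} showed that no fixed infinitary formulas interpret each graph in its Friedman--Stanley order, although each graph has a computable $\Sigma_3$ interpretation in \emph{some} linear order. Gao \cite{Gao} proved that linear orders are not faithfully Borel complete, and Gonzalez and Harrison-Trainor \cite{GHT} gave a second proof using Scott ranks. (Boolean algebras, on the other hand, are faithfully Borel complete \cite{GHTM}.) These limitations concern one particular coding, or a coding given by a single map on a whole class. When we compare spectra, the linear order may be chosen freely for each structure, and the procedure may be chosen freely for each copy. We know of no earlier result which rules out even one $\alpha \geq 2$. We rule out all of them with a single graph.

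\begin{theorem}\label{thm:main}
There is a countable graph $\A$ such that for every linear order $L$ and all computable ordinals $\alpha$ and $\beta$,
\[ \Sp_\alpha(\A) \neq \Sp_\beta(L) \qquad\text{and}\qquad \Sp(L) \neq \{X : X^{(\beta)} \in \Sp(\A)\}. \]
\end{theorem}

The proof uses nothing about jumps beyond the fact that they form a countable family of Borel maps. It also handles all linear orders with one oracle.

\begin{theorem}\label{thm:borel}
Let $\F$ be a countable family of Borel maps $2^\omega \to 2^\omega$. There are a countable structure $\A$ and a set $Y$ with the following properties.
\begin{enumerate}
\item If $L$ is a linear order, and each copy of $\A$ is sent to a copy of $L$ by some member of $\F$, then $Y$ computes a copy of $L$.
\item No member of $\F$ sends $Y$ to a copy of $\A$.
\end{enumerate}
\end{theorem}

\noindent Thus even the collection of all linear orders obtainable from $\A$ is not enough to recover $\A$. One consequence is that two oracles can share information which no linear order detects.

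\begin{corollary}\label{cor:three}
There are sets $X_0$, $X_1$, and $Y$ with the following properties.
\begin{enumerate}
\item Every linear order which, for some computable $\alpha$, has copies computable from both $X_0^{(\alpha)}$ and $X_1^{(\alpha)}$ has a $Y$-computable copy.
\item Some graph has copies computable from both $X_0$ and $X_1$, but has no $Y^{(\alpha)}$-computable copy for any computable $\alpha$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:main} cannot be extended to the hyperjump $X \mapsto \mathcal{O}^X$. This follows easily from known results.

\begin{proposition}\label{prop:hyperjump}
For every countable graph $\A$ there is a linear order $L$ such that $\{\deg \mathcal{O}^X : X \in \Sp(\A)\} = \{\deg \mathcal{O}^X : X \in \Sp(L)\}$.
\end{proposition}

We now describe the proof of Theorem \ref{thm:borel}. The structure $\A$ codes a generic graph in which each vertex is labelled by a set of numbers. As in \cite{GHTH}, we work with many objects which agree up to a limit level $\lambda$ and separate just above it: the labels can only be enumerated, by $\Sigma_{\lambda+1}$ formulas. A linear order obtained from $\A$ depends on only finitely many vertices, and so does each of its intervals. Disjoint intervals can be subdivided independently. It follows that a procedure which recovers the graph from a copy of the order can get an edge right only if some one interval depends on both of its ends. The procedure must therefore draw its vertices from a nested sequence of intervals. We build a copy of the order in which, for each procedure, these intervals never come to depend on a certain vertex. That vertex is then missing from the output.

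Coding bits by pairs of ordinals is a method of Ash and Knight \cite{AK90}; see also \cite{GHK}. The arguments with finite supports in Section \ref{sec:names} are adapted from Cohen's symmetric models \cite{Jech}, which Shani \cite{Shani} has applied to classification problems. We phrase them in terms of Baire category.

\begin{notation}
Structures are countable, and a copy of a structure is identified with its atomic diagram in $2^\omega$. Copies have domain $\omega$, except that a linear order may have any subset of $\omega$ as its domain, so that finite and empty orders are allowed. An \emph{interval} of a linear order $K$ is an open interval with endpoints in $K \cup \{\pm\infty\}$. The \emph{sides} of $x \in K$ are the intervals $K_{<x}$ and $K_{>x}$. A tuple of $j$ distinct points cuts $K$ into $j+1$ intervals, its \emph{gaps}. Gaps are specified by their endpoints and may be empty. We identify $k \in \omega$ with $\{0,\ldots,k-1\}$.
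\end{notation}

\section{The construction of the structure}

Fix $\F$. Enlarging $\F$ only strengthens Theorem \ref{thm:borel}. So we assume that $\F$ contains the constant map whose value is the empty order, and that if $f \in \F$ then $\F$ contains $f$ followed by each of these continuous operations on orders: restricting to the points below $m$, restricting to the points above $m$, and passing from $K$ to $1+K+1$.

Fix a countable limit ordinal $\lambda$ such that, under each $f \in \F$, preimages of Borel sets of rank $<\lambda$ have rank $<\lambda$. If all members of $\F$ are $\bfSigma^0_\alpha$-measurable then $\lambda = \omega^{\alpha+1}$ works, and if they are all arithmetic then $\lambda = \omega$ works. Preimages of $\bfPi^0_\lambda$ sets under members of $\F$ are then $\bfPi^0_\lambda$.

\subsection{Labelled graphs}

Let $V$ be a countably infinite set, whose elements we call \emph{vertices}. A \emph{labelled graph} $G$ consists of a graph on $V$ and a set $r_v \subseteq \omega$ for each $v \in V$. The labelled graphs form a Polish space in the product topology, and the permutations of $V$ act on it by homeomorphisms.

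\begin{definition}
A labelled graph $G$ is \emph{rich} if the following hold.
\begin{enumerate}
\item[(R1)] For all finite $F' \subseteq F \subseteq V$, all $k$, and all $r \subseteq k$, there are infinitely many $v$ such that $r_v \cap k = r$ and $F'$ is the set of neighbors of $v$ in $F$.
\item[(R2)] No $r_v$ is contained in the union of a finite set and finitely many $r_w$ with $w \neq v$.
\end{enumerate}
A permutation $\pi$ of $V$ is a \emph{$k$-map on} a finite set $F$ if it preserves adjacency and non-adjacency between elements of $F$, and $r_{\pi v} \cap k = r_v \cap k$ for all $v \in F$.
\end{definition}

Richness is a countable conjunction of dense open requirements, so it holds on a comeager set.

\subsection{Coding a labelled graph at level $\lambda+1$}

A \emph{slot} is a pair $(v,k)$ with $v \in V$ and $k \in \omega$, or a triple $(v,w,i)$ with $v \neq w$ in $V$ and $i \in \{0,1\}$. Given $G$, the slot $(v,k)$ is \emph{on} if $k \in r_v$, the slot $(v,w,1)$ is on if $v$ and $w$ are adjacent, and the slot $(v,w,0)$ is on if they are not. All other slots are \emph{off}. Fix linear orders $P_0 \cong \omega^\lambda$ and $P_1 \cong \omega^\lambda \cdot 2$ with domain $\omega$.

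\begin{definition}
The domain $D$ of the structure $\A_G$ consists of $V$ together with a set $\{\sigma\} \times \omega$ for each slot $\sigma$. We say that the elements of this set \emph{lie in} $\sigma$. The relations of $\A_G$ are:
\begin{enumerate}
\item a unary relation for $V$;
\item for each $k$, a relation $R_k(v,x)$ saying that $x$ lies in $(v,k)$;
\item for $i = 0,1$, a relation $S_i(v,w,x)$ saying that $x$ lies in $(v,w,i)$;
\item a relation $<$ which orders each $\{\sigma\} \times \omega$ as $P_1$ if $\sigma$ is on and as $P_0$ if $\sigma$ is off, and relates no other elements.
\end{enumerate}
\end{definition}

The domain does not depend on $G$. A permutation $\pi$ of $V$ acts on slots and hence on $D$, and this gives an isomorphism $\A_G \to \A_{\pi G}$. The structure in Theorem \ref{thm:borel} will be $\A_G$ for a sufficiently generic $G$.

We next record how to read $G$ from a copy of $\A_G$. Call $x$ \emph{far} if for each $\xi < \omega^\lambda$ there is $y < x$ whose predecessors have order type $\xi$. Each such $\xi$ has a Scott sentence of rank $<\lambda$ (see \cite{As86,AK00}), so this is a $\Pi_\lambda$ property. A slot is on exactly when a far element lies in it.

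For a structure $C$ on $\omega$ in the language of $\A_G$, let $u_n$ be the $n$th element of its unary relation, if this exists. Define
\begin{align*}
\Lab_{n,k} &= \{C : R_k(u_n,x) \text{ for some far } x\},\\
\Adj_{n,n',i} &= \{C : S_i(u_n,u_{n'},x) \text{ for some far } x\}.
\end{align*}
If $C$ is a copy of $\A_G$, there is a bijection $n \mapsto v_n$ from $\omega$ to $V$ such that, for $n \neq n'$,
\begin{equation}\label{eq:read}
C \in \Lab_{n,k} \iff k \in r_{v_n}, \qquad C \in \Adj_{n,n',i} \iff (v_n,v_{n'},i) \text{ is on}.
\end{equation}
By fixing the values of $u_n$, $u_{n'}$, and $x$, we write each $\Lab_{n,k}$ and $\Adj_{n,n',i}$ as a countable union of $\bfPi^0_\lambda$ sets. For $f \in \F$, the preimages of these pieces under $f$ are called the \emph{$f$-cells} of $\Lab_{n,k}$ or of $\Adj_{n,n',i}$. There are countably many cells in all, and each is $\bfPi^0_\lambda$.

\section{Useful results about back-and-forth relations and forcing}

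Since $\lambda$ is a limit ordinal, two tuples are $\equiv_\lambda$-equivalent exactly when they satisfy the same $\Sigma_\beta$ formulas for all $\beta < \lambda$. If they are not equivalent, then some $\Pi_\lambda$ formula is true of the first and false of the second. The next lemma is standard.

\begin{lemma}[see {\cite[Chapter 15]{AK00}}]\label{lem:sums}
If $(K_i,\bar c_i) \equiv_\lambda (K'_i,\bar c'_i)$ for $i \leq j$, where the $K_i$ and $K_i'$ are linear orders, then
\[ (K_0 + \cdots + K_j,\bar c_0 \cdots \bar c_j) \equiv_\lambda (K'_0 + \cdots + K'_j,\bar c'_0 \cdots \bar c'_j). \]
Also, $\omega^\lambda \equiv_\lambda \omega^\lambda \cdot 2$.
\end{lemma}

In particular, the embedding of $P_0$ as an initial segment of $P_1$ preserves the $\equiv_\lambda$-type of each tuple: all gaps but the last are unchanged, and the last changes from $\omega^\lambda$ to $\omega^\lambda \cdot 2$.

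\begin{lemma}\label{lem:match}
Let $\bar a$ be a tuple from $\A_G$. Let $\pi$ be a permutation of $V$ such that whenever an entry of $\bar a$ lies in a slot $\sigma$ which is on, $\pi\sigma$ is on. Then there is $\bar a' \equiv_\lambda \bar a$ in $\A_G$ which agrees with $\pi \bar a$, except at those entries of $\bar a$ which lie in a slot $\sigma$ that is off while $\pi\sigma$ is on.
\end{lemma}

\begin{proof}
Send the exceptional entries into $\pi\sigma$ by the initial embedding of $P_0$ in $P_1$. For every slot $\sigma$, the order in $\sigma$ with its entries from $\bar a$ is now $\equiv_\lambda$-equivalent to the order in $\pi\sigma$ with its entries from $\bar a'$. This includes the slots containing no entries, since $P_0 \equiv_\lambda P_1$. To win the back-and-forth game, match vertices according to $\pi$ and play separately on each pair of slots $\sigma$, $\pi\sigma$.
\end{proof}

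An \emph{enumeration} of an infinite structure $\M$ is a bijection $g \colon \omega \to \M$. The enumerations form a Polish space. We write $\M_g$ for the copy of $\M$ obtained by pulling back along $g$. A tuple $\bar c$ of distinct elements \emph{forces} a set $W \subseteq 2^\omega$ if $\M_g \in W$ for comeager many $g$ extending $\bar c$. If $W$ is analytic and $\M_g \in W$ for nonmeager many $g$ extending $\bar c$, then by the Baire property some extension of $\bar c$ forces $W$.

\begin{theorem}[Vaught \cite{Va74}]\label{thm:vaught}
Let $W$ be $\bfPi^0_\beta$, where $\beta \geq 1$. For each length of tuple there is a $\Pi_\beta$ formula which defines, in every countably infinite structure, the tuples of that length which force $W$.
\end{theorem}

Thus whether a tuple forces a given $\bfPi^0_\lambda$ set depends only on its $\equiv_\lambda$-type.

\begin{definition}
Let $K$ be an infinite linear order, let $\bar c$ be a tuple of distinct points, and let $f \in \F$. We write $\Pos_{f,n}(K,\bar c)$ for the set of $k$ such that some extension of $\bar c$ forces an $f$-cell of $\Lab_{n,k}$. For finite $K$ we let it be empty.
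\end{definition}

These are the numbers which $f$ could still put into the label of its $n$th vertex. The set can only shrink when $\bar c$ is extended. By Theorem \ref{thm:vaught}, it is a Borel function of $(K,\bar c)$.

\section{Names for linear orders}\label{sec:names}

In this section we collect all linear orders which can be obtained from $\A_G$ into a single order $\LL$, and study how the intervals of $\LL$ depend on the vertices.

\subsection{Names and their supports}

\begin{definition}
A \emph{basic name} is a pair $\mu = (f,\bar a)$, where $f \in \F$ and $\bar a$ is a tuple of distinct elements of $D$. It is \emph{valid} for $G$ if there is a linear order $K$ such that, in $\A_G$, the tuple $\bar a$ forces $\{C : f(C) \text{ is a copy of } K\}$. This $K$ is unique up to isomorphism. We call it the \emph{value} $[\mu]$, and say that $\mu$ is a name for $K$.
\end{definition}

By our assumptions on $\F$, the empty order has a basic name, and if $K$ has one then so does $1+K+1$. So do the sides of any $x \in K$. Indeed, if $(f,\bar a)$ is a name for $K$, then for some $m$ an extension of $\bar a$ forces $(f(C),m) \cong (K,x)$, and we can follow $f$ by a restriction.

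Let $\LL = \LL_G$ be the shuffle sum of the countably many nonempty orders which have basic names. That is, $\LL$ is a sum indexed by the rationals in which each of these orders occurs densely. Each interval of $\LL$ has the form $K$ or $K + \LL + K'$, where $K$ and $K'$ have basic names.

\begin{definition}
A \emph{name} is a basic name or a pair $(\mu,\mu')$ of basic names. A pair is valid if both its members are, and then its value is $[\mu] + \LL + [\mu']$.

The \emph{support} $\supp \bar a$ of a tuple from $D$ is the finite set of vertices which are entries of $\bar a$ or coordinates of slots in which entries of $\bar a$ lie. Its \emph{depth} is the least $d$ such that no entry lies in a slot $(v,k)$ with $k \geq d$. The support and depth of a name are those of the concatenation of its tuples.
\end{definition}

Thus every interval of $\LL$ has a name. Permutations of $V$ act on names through their action on $D$, and $\pi\mu$ depends only on the restriction of $\pi$ to $\supp\mu$.

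The next lemma is where we use that labels are only enumerated. A configuration in $[\mu]$ survives when the labels are made larger.

\begin{lemma}\label{lem:positive}
Let $G$ be rich, let $\mu$ be a valid name of depth $d$, and let $\bar c$ be a tuple from $[\mu]$. There is an $\ell$ with the following property. Suppose that $\pi$ is a $d$-map on $\supp \mu$, that $\pi\mu$ is valid, and that $r_v \cap \ell \subseteq r_{\pi v}$ for all $v \in \supp\mu$. Then there is $\bar c'$ such that $([\pi\mu],\bar c') \equiv_\lambda ([\mu],\bar c)$.
\end{lemma}

\begin{proof}
For a pair of basic names we can treat the two members separately, keep the points in the middle copy of $\LL$, and use Lemma \ref{lem:sums}. So let $\mu = (f,\bar a)$. By the Baire category theorem there are a tuple of numbers $\bar m$ and an extension $\bar a \bar b$ which forces $(f(C),\bar m) \cong ([\mu],\bar c)$. Let $\ell$ be the depth of $\bar a \bar b$.

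Given $\pi$, use (R1) to change it outside $\supp \mu$ so that it is a $0$-map on $\supp \bar a \bar b$ and an $\ell$-map on $\supp \bar a \bar b \setminus \supp \mu$. Then Lemma \ref{lem:match} applies to $\bar a \bar b$, and no entry of $\bar a$ is exceptional. So there is $\bar b'$ with $(\pi \bar a) \bar b' \equiv_\lambda \bar a \bar b$.

Suppose that there is no suitable $\bar c'$. Taking a countable conjunction, we get a $\Pi_\lambda$ formula $\theta$ which is true of $\bar c$ in $[\mu]$ and true of no tuple in $[\pi\mu]$. The set of $C$ such that $f(C)$ is a linear order containing $\bar m$ and satisfying $\theta(\bar m)$ is $\bfPi^0_\lambda$. It is forced by $\bar a \bar b$, and hence by $(\pi\bar a)\bar b'$. But $\pi \bar a$ forces $f(C) \cong [\pi\mu]$, a contradiction.
\end{proof}

\subsection{Generic labelled graphs}

Given valid names $\mu_0,\ldots,\mu_j$ and a permutation $\rho$ of $j$, we write $\langle \mu_0,\ldots,\mu_j\rangle_\rho$ for the order $[\mu_0] + 1 + \cdots + 1 + [\mu_j]$ together with the tuple of its $j$ displayed points, listed according to $\rho$.

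Let $\N_G$ be the structure whose elements are the vertices and the names, with the following countably many relations:
\begin{enumerate}
\item[(N1)] ``$v \in \supp\mu$'' and ``$\mu$ is valid'';
\item[(N2)] for each $j \geq 0$, ``$\mu,\mu_0,\ldots,\mu_j$ are valid and $[\mu] \cong [\mu_0] + 1 + \cdots + 1 + [\mu_j]$'';
\item[(N3)] for each $f$, $n$, $j$, and $\rho$, ``$\mu_0,\ldots,\mu_j$ are valid and $\Pos_{f,n}\langle \mu_0,\ldots,\mu_j\rangle_\rho \subseteq r_v$''.
\end{enumerate}
Each permutation $\pi$ of $V$ gives an isomorphism $\N_G \to \N_{\pi G}$, because the value of $\pi \mu$ for $\pi G$ is the value of $\mu$ for $G$. A \emph{statement} is a first-order sentence in this language with parameters. The support of a tuple of parameters is the union of their supports, where a vertex $v$ has support $\{v\}$.

\begin{lemma}
For each statement $\varphi$, the set $\{G : \N_G \models \varphi\}$ has the Baire property.
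\end{lemma}

\begin{proof}
The domain of $\N_G$ is a fixed countable set, so it is enough to consider atomic statements. For a basic name $\mu$, the relation ``$\mu$ is valid for $G$ with value $K$'' is analytic in $(G,K)$, since category quantifiers preserve analytic sets \cite[Theorem 29.22]{Ke95}. So validity is analytic. By Jankov--von Neumann uniformization \cite[Theorem 18.1]{Ke95}, there is a Baire measurable function of $G$ which gives a copy of $[\mu]$ when $\mu$ is valid, and the empty order otherwise. These countably many functions are continuous on a common dense $G_\delta$ set. On that set, copies of $\LL_G$ and of the values of all valid names are given by Borel functions of $G$, and so each atomic statement defines an analytic subset of it.
\end{proof}

Call $G$ \emph{generic} if it is rich and every statement true in $\N_G$ is true in $\N_{G'}$ for comeager many $G'$ in some neighborhood of $G$. The generic $G$ form a comeager set which is invariant under all permutations of $V$. \emph{For the rest of the paper we fix a generic $G$.} Statements are evaluated in $\N_G$.

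\begin{lemma}\label{lem:homog}
If $\varphi(\bar x)$ is a true statement, then there is $k$ such that $\varphi(\pi\bar x)$ is true for every $k$-map $\pi$ on $\supp \bar x$.
\end{lemma}

\begin{proof}
Let $F = \supp \bar x$ and $Z = \{G' : \N_{G'} \models \varphi(\bar x)\}$. For a finite set $F'$, let $B(F',k)$ be the set of $G'$ which agree with $G$ on the edges within $F'$ and on $r_v \cap k$ for $v \in F'$. Choose $F' \supseteq F$ and $k$ such that $Z$ is comeager in $B(F',k)$.

Every nonempty basic open subset of $B(F,k)$ meets $\tau B(F',k)$ for some permutation $\tau$ fixing $F$ pointwise: just move $F' \setminus F$ away from the vertices which the open set mentions. Since $\tau Z = Z$ for such $\tau$, the set $Z$ is comeager in $B(F,k)$.

If $\pi$ is a $k$-map on $F$, then $\pi^{-1}G$ is a generic member of $B(F,k)$. It lies in $Z$, since otherwise the complement of $Z$ would be comeager near it. This says that $\N_G \models \varphi(\pi \bar x)$.
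\end{proof}

Apply this to the statement that $\mu$ is valid, and apply Lemma \ref{lem:positive} to the empty tuple. We see that for each valid $\mu$ and all large enough $k$,
\begin{equation}\label{eq:conj}
\pi\mu \text{ is valid and } [\pi\mu] \equiv_\lambda [\mu] \quad\text{for every $k$-map $\pi$ on } \supp\mu.
\end{equation}

\begin{lemma}\label{lem:move}
Let $\varphi(\bar x,\bar y)$ be a true statement, let $U \subseteq V$ be finite, and let $k \in \omega$. There is a $k$-map $\pi$ on $\supp \bar x \bar y$ which fixes $\supp \bar x$ pointwise, sends $\supp \bar y \setminus \supp \bar x$ outside $U$, and makes $\varphi(\bar x,\pi\bar y)$ true. In particular, if $\supp \bar x$ is disjoint from $U$, then so is $\supp \pi \bar y$.
\end{lemma}

\begin{proof}
Increase $k$ so that Lemma \ref{lem:homog} applies, and choose the images of the vertices in $\supp \bar y \setminus \supp \bar x$ one at a time using (R1).
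\end{proof}

A name, or a tuple of parameters, \emph{avoids} $T \subseteq V$ if its support is disjoint from $T$. Let $K$ be an interval of $\LL$. Two valid names $\bar \mu = \mu^-,\mu^+$ \emph{describe} $x \in K$ if they are names for $K_{<x}$ and $K_{>x}$ respectively. The points described by $\bar \mu$ then form the $\Aut(K)$-orbit of $x$.

For descriptions $\bar\mu$ and $\bar\nu$ of points of $K$, write $\bar \mu \preceq \bar \nu$ if some (equivalently, every) point described by $\bar \mu$ is less than or equal to a point described by $\bar \nu$. Any two descriptions are comparable. The relation is definable in $\N_G$: it holds exactly when either $[\mu^\pm] \cong [\nu^\pm]$, or there is a valid name $\chi$ with $[\nu^-] \cong [\mu^-] + 1 + [\chi]$ and $[\mu^+] \cong [\chi] + 1 + [\nu^+]$.

\begin{lemma}\label{lem:cofinal}
Let $K$ be an interval of $\LL$ and let $T \subseteq V$ be finite. Let $P$ be a set of descriptions of points of $K$ which is definable in $\N_G$ from parameters avoiding $T$. If $x$ is described by a member of $P$, then some $x' \geq x$ is described by a member of $P$ which avoids $T$. The same holds with $\leq$ in place of $\geq$.
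\end{lemma}

\begin{proof}
Let $\bar\mu \in P$ describe $x$, and suppose that there is no such $x'$. Then the following statement about $\bar \mu$ and the elements of $T$ is true: $\bar \mu \in P$, and no $\bar \nu \in P$ which avoids $T$ satisfies $\bar \mu \preceq \bar \nu$. Apply Lemma \ref{lem:move}, fixing the parameters of $P$, with $U = T \cup \supp\bar\mu$. The same statement is then true of $\pi\bar\mu$ and $\pi T$. Now $\pi\bar\mu$ avoids $T$ and $\bar\mu$ avoids $\pi T$. So $\bar\mu$ and $\pi\bar\mu$ are incomparable, a contradiction. The other case is symmetric.
\end{proof}

The last lemma of the section allows us to move the names of different gaps by \emph{different} permutations.

\begin{lemma}\label{lem:transfer}
Suppose that $\Pos_{f,n}\langle \mu_0,\ldots,\mu_j\rangle_\rho \subseteq r_t$. The following holds for all large enough $k$. If $\pi_i$ is a $k$-map on $\supp\mu_i$ for each $i \leq j$, then the names $\pi_i\mu_i$ are valid and
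\[ \Pos_{f,n}\langle \pi_0\mu_0,\ldots,\pi_j\mu_j\rangle_\rho \subseteq (r_t \cap k) \cup \bigcup \{ r_{\pi_i t} : t \in \supp \mu_i\}. \]
\end{lemma}

\begin{proof}
Let $F = \{t\} \cup \bigcup_i \supp \mu_i$. Take $k$ at least the depth of each $\mu_i$, large enough for \eqref{eq:conj} to hold of each $\mu_i$, and large enough for Lemma \ref{lem:homog} to hold of the hypothesis, which is a statement by (N3).

Let $m$ belong to the left-hand side. There are tuples $\bar c_i$ from $[\pi_i\mu_i]$ such that the displayed points, followed by the entries of the $\bar c_i$ in some order, force an $f$-cell of $\Lab_{n,m}$. Choose $\ell > \max(k,m)$ large enough for Lemma \ref{lem:positive} to hold of each $\pi_i\mu_i$ and $\bar c_i$. By (R1) there is a $0$-map $\tau$ on $F$ such that for each $v \in F$,
\[ r_{\tau v} \cap \ell = (r_v \cap k) \cup \bigcup\{ r_{\pi_i v} \cap \ell : v \in \supp\mu_i \}. \]
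Then $\tau$ is a $k$-map on $F$. So the names $\tau\mu_i$ are valid, and
\[ \Pos_{f,n}\langle \tau\mu_0,\ldots,\tau\mu_j\rangle_\rho \subseteq r_{\tau t}. \]
Apply Lemma \ref{lem:positive} to the name $\pi_i\mu_i$ and the permutation $\tau\pi_i^{-1}$. We get $\bar c'_i$ with $([\tau\mu_i],\bar c'_i) \equiv_\lambda ([\pi_i\mu_i],\bar c_i)$. By Lemma \ref{lem:sums}, the displayed points of $\langle \tau\mu_0,\ldots,\tau\mu_j\rangle_\rho$ together with the $\bar c'_i$ force the same cell. Hence $m \in r_{\tau t} \cap \ell$, which is contained in the right-hand side.
\end{proof}

\section{Verification of the construction}

The aim of this section is the following theorem, from which the results in the introduction follow quickly.

\begin{theorem}\label{thm:copy}
There is an enumeration $g$ of $\LL$ such that no $f \in \F$ sends $\LL_g$ to a copy of $\A_G$.
\end{theorem}

\subsection{Fresh extensions}

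We build $g$ by finite extensions, keeping track of which vertices each gap depends on.

\begin{definition}
A \emph{condition} $p$ consists of a tuple of distinct points of $\LL$, a name $\mu^p_I$ for each gap $I$ of the tuple, and a finite set $U^p \subseteq V$ containing the supports of these names. A vertex \emph{occurs in} the gap $I$ if it belongs to $\supp\mu^p_I$.

A condition $q$ \emph{extends} $p$ if its tuple extends that of $p$ and $U^q \supseteq U^p$. The extension is \emph{fresh} if:
\begin{enumerate}
\item[(F1)] whenever $v \in U^p$ occurs in a gap $J$ of $q$, it occurs in the gap of $p$ which contains $J$;
\item[(F2)] for each $v \notin U^p$, the gaps of $q$ in which $v$ occurs all lie inside a single gap of $p$.
\end{enumerate}
\end{definition}

Fresh extension is a transitive relation, and enlarging $U^p$ is a fresh extension. We apply terminology for tuples to conditions.

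\begin{lemma}\label{lem:fresh}
Let $q$ extend $p$, and let $k \in \omega$. There are a fresh extension $q'$ of $p$ and permutations $\pi_I$, one for each gap $I$ of $p$, such that:
\begin{enumerate}
\item the tuples of $q$ and $q'$ are $\equiv_\lambda$-equivalent in $\LL$;
\item if $J$ is a gap of $q$ inside $I$, then the corresponding gap of $q'$ has the name $\pi_I \mu^q_J$, and $\pi_I$ is a $k$-map on $\supp\mu^q_J$ which sends $\supp \mu^q_J \setminus U^p$ outside $U^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Increase $k$ so that \eqref{eq:conj} holds of all names in $q$. Treat the gaps $I$ of $p$ in turn. If $J_0,\ldots,J_j$ are the gaps of $q$ inside $I$, then
\[ [\mu^p_I] \cong [\mu^q_{J_0}] + 1 + \cdots + 1 + [\mu^q_{J_j}]. \]
Obtain $\pi_I$ by applying Lemma \ref{lem:move} to this statement, fixing $\mu^p_I$, with $U$ the union of $U^p$ and the supports of all names produced so far. Then $I$ can be cut into gaps with the names $\pi_I\mu^q_{J_0},\ldots,\pi_I\mu^q_{J_j}$. List the cutting points in the same positions as the corresponding points of $q$. The resulting condition satisfies (F1), (F2), and (2), and (1) follows from \eqref{eq:conj} and Lemma \ref{lem:sums}.
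\end{proof}

Every interval of $\LL$ has a name. So any $\equiv_\lambda$-type realized by an extension of the tuple of $p$ is realized by a fresh extension of $p$.

\begin{definition}
A tuple $\bar c$ \emph{pins $n$ to $v$} for $f$ if $\Pos_{f,n}(\LL,\bar c) \subseteq r_v$. It \emph{pins $v$} for $f$ if it pins some $n$ to $v$. An enumeration $g$ of $\LL$ is \emph{good} if:
\begin{enumerate}
\item[(G1)] $\LL_g$ belongs to a cell exactly when some initial segment of $g$ forces that cell;
\item[(G2)] whenever $\{k : f(\LL_g) \in \Lab_{n,k}\} = r_v$, some initial segment of $g$ pins $n$ to $v$ for $f$.
\end{enumerate}
\end{definition}

Let $Q_{f,n,v}$ be the set of tuples which either pin $n$ to $v$ for $f$, or force an $f$-cell of $\Lab_{n,k}$ for some $k \notin r_v$.

\begin{lemma}\label{lem:tasks}
There is a countable collection of sets of tuples, which we call \emph{tasks} and which includes the sets $Q_{f,n,v}$, such that:
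\begin{enumerate}
\item every condition has a fresh extension in any given task;
\item every enumeration which has an initial segment in each task is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose each cell down to clopen sets. This gives a countable well-founded family of $\bfPi^0_\lambda$ sets, containing the cells, in which each set $W$ that is not clopen is written as the complement of a union $\bigcup_i W_i$ of earlier members. For each such $W$, take as a task the set of tuples which force $W$ or force some $W_i$. Every tuple has an extension in this set, and membership depends only on the $\equiv_\lambda$-type. So (1) holds for these tasks by Lemma \ref{lem:fresh}. It holds for $Q_{f,n,v}$ too: if $p$ does not already pin $n$ to $v$, then some extension forces a suitable cell, and hence some fresh extension does.

Let $g$ meet every task. We show by induction that $\LL_g \in W$ exactly when an initial segment of $g$ forces $W$. This is clear for clopen $W$. Otherwise, by the task for $W$, some initial segment forces $W$ if and only if none forces any $W_i$. By induction, this holds if and only if $\LL_g \notin \bigcup_i W_i$. This proves (G1), and (G2) follows from (G1) and the tasks $Q_{f,n,v}$.
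\end{proof}

Say that $g$ \emph{succeeds} for $f$ if $g$ is good and $f(\LL_g)$ is a copy of $\A_G$. In that case we have vertices $v_n$ as in \eqref{eq:read}. By (G1),
\begin{equation}\label{eq:bound}
r_{v_n} \subseteq \Pos_{f,n}(\LL,\bar c) \quad \text{for every initial segment $\bar c$ of $g$.}
\end{equation}
So by (R2), if an initial segment pins $n$ to $v$, then $v_n = v$.

A tuple \emph{defeats} $f$ if no enumeration extending it succeeds for $f$. Pinning and defeating are preserved under extensions of tuples and under automorphisms of $\LL$.

\subsection{Confining a map to one gap}

The next proposition says that new vertices must come from a gap which depends on all the vertices found so far.

\begin{proposition}\label{prop:confine}
Suppose that no fresh extension of $p$ defeats $f$. Then there are a fresh extension $q$ of $p$, a vertex $t \in U^q \setminus U^p$, and a gap $I$ of $p$ such that:
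\begin{enumerate}
\item $q$ pins $t$ for $f$, and $t$ occurs only in gaps of $q$ inside $I$;
\item every vertex of $U^p$ which $p$ pins for $f$ occurs in the gap $I$ of $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
All pinning in this proof is for $f$.

\begin{claim}
Some fresh extension $q$ of $p$ pins a vertex $t \notin U^p$.
\end{claim}

\begin{proof}
Some $g$ extending $p$ succeeds for $f$. Choose $n$ with $v_n \notin U^p$. By (G2), some extension $q_0$ of $p$, not necessarily fresh, pins $n$ to $v_n$. Apply Lemma \ref{lem:fresh} to $q_0$, with $k$ large enough for Lemma \ref{lem:transfer}. We get a fresh extension $q_1$ of $p$ and a finite set $T$ disjoint from $U^p$ such that
\[ \Pos_{f,n}(\LL,q_1) \subseteq k \cup \bigcup_{t \in T} r_t. \]
Extend $q_1$ freshly to a condition $q$ which lies in $Q_{f,n,t}$ for all $t \in T$. Some $g'$ extending $q$ succeeds for $f$. Let $t$ be the $n$th vertex associated with $g'$. By \eqref{eq:bound} and (R2), $t \in T$. By (G1), $q$ forces no $f$-cell of $\Lab_{n,m}$ with $m \notin r_t$. So $q$ pins $n$ to $t$.
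\end{proof}

Fix such $q$ and $t$, with $q$ pinning $n$ to $t$. The vertex $t$ occurs in some gap of $q$. Otherwise Lemma \ref{lem:transfer}, applied to identity maps, would show that $\Pos_{f,n}(\LL,q)$ is finite, and $q$ would defeat $f$. So $t \in U^q$, and by (F2) all occurrences of $t$ are inside one gap $I$ of $p$. This gives (1).

\begin{claim}
If $p$ pins $n'$ to $v \in U^p$, then $v$ occurs in $I$.
\end{claim}

\begin{proof}
Suppose not. Note that $v \neq t$, and let $i$ be such that the slot $(t,v,i)$ is on. Some $g$ extending $q$ succeeds for $f$. For this $g$ we have $v_n = t$ and $v_{n'} = v$, so an initial segment of $g$ forces an $f$-cell $W$ of $\Adj_{n,n',i}$. By Lemma \ref{lem:fresh}, some fresh extension $q'$ of $q$ forces $W$. By (F1), $t$ occurs only in gaps of $q'$ inside $I$, and $v$ occurs in none of the gaps of $q'$ inside $I$.

Let $F$ consist of $t$, the support of $\mu^p_I$, and the supports of the names $\mu^{q'}_J$ for $J$ inside $I$. Then $v \notin F$. Take $k$ large enough for \eqref{eq:conj} to hold of the names in $q'$, for Lemma \ref{lem:transfer} to hold of the inclusion $\Pos_{f,n}(\LL,q') \subseteq r_t$, and for Lemma \ref{lem:homog} to hold of the statement (N2) which says how $q'$ cuts $I$. By (R1) there is a $k$-map $\pi$ on $F$, fixing $F \setminus \{t\}$ pointwise, such that $t^* = \pi t$ is not in $U^{q'}$ and the slot $(t^*,v,i)$ is off.

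Since $\pi\mu^p_I = \mu^p_I$, we can cut $I$ into gaps with the names $\pi\mu^{q'}_J$. Use these cutting points in place of the points of $q'$ inside $I$, and leave the rest of $q'$ alone. This gives a fresh extension $q^*$ of $p$. Its tuple is $\equiv_\lambda$-equivalent to that of $q'$, so it forces $W$. By Lemma \ref{lem:transfer}, using $\pi$ inside $I$ and the identity elsewhere, $q^*$ pins $n$ to $t^*$. It pins $n'$ to $v$ because it extends $p$.

If an enumeration extending $q^*$ succeeded for $f$, then by (G1) and \eqref{eq:read} the slot $(t^*,v,i)$ would be on. So $q^*$ defeats $f$, a contradiction.
\end{proof}

This proves (2).
\end{proof}

\begin{definition}
A condition $p$ \emph{guards} $s \in U^p$ against $f$ if either $p$ defeats $f$, or there is $t \in U^p$ such that $p$ pins $t$ for $f$ and there is no gap of $p$ in which both $s$ and $t$ occur. We call such a $t$ a \emph{witness}.
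\end{definition}

By (F1), guarding is preserved by fresh extensions.

\begin{lemma}\label{lem:guard}
\leavevmode
\begin{enumerate}
\item Given $p$ and $f$, some fresh extension of $p$ guards some vertex against $f$.
\item If $p$ guards $s$ against $f$ and pins $s$ for $f$, then some fresh extension of $p$ defeats $f$.
\item Suppose that $p$ guards $s_i$ against $f_i$ for each $i < N$. There is a fresh extension $q$ of $p$ such that for each $i < N$, either $q$ defeats $f_i$, or $q$ pins for $f_i$ a vertex $t_i \in U^q \setminus U^p$ whose occurrences all lie inside a single gap of $p$ in which $s_i$ does not occur.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend freshly so as to defeat $f$ if this is possible, and otherwise so as to pin a vertex $t \in U^q$ as in Proposition \ref{prop:confine}. Then add to $U^q$ a new vertex $s$, which occurs in no gap.

If (2) failed, then both $s$ and the witness would occur in the gap $I$ given by Proposition \ref{prop:confine}.

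For (3), treat the $i$ in turn. Let $p'$ be the fresh extension of $p$ reached so far. If a fresh extension of $p'$ defeats $f_i$, pass to it. Otherwise there is a witness $t \in U^p$ that $p$ guards $s_i$. Proposition \ref{prop:confine} gives a fresh extension of $p'$ which pins a new vertex $t_i$, occurring only inside a gap $I'$ of $p'$ in which $t$ occurs. By (F1), $t$ occurs in the gap of $p$ containing $I'$, and so $s_i$ does not. Again by (F1), later fresh extensions keep the occurrences of $t_i$ inside $I'$.
\end{proof}

In (3), each $t_i$ is a new witness that $q$ guards $s_i$ against $f_i$.

\subsection{Enumerating every point}

Fresh extensions need not reach every point of $\LL$, since the sides of a point may depend on a guarded vertex. To add such a point we first change witnesses.

\begin{proposition}\label{prop:insert}
Suppose that $p$ guards $s_i$ against $f_i$ for each $i < N$, and let $z \in \LL$. Then some extension of $p$ contains $z$ and guards $s_i$ against $f_i$ for each $i < N$.
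\end{proposition}

\begin{proof}
We may assume that $z$ lies in a gap $I$ of $p$. Unless we say otherwise, sides, descriptions, and orbits of points are taken in $I$. Let $O$ be the orbit of $z$ and let $H$ be its convex hull. An automorphism of $I$ extends by the identity to $\LL$. So it is enough to find a suitable extension which contains some point of $O$.

Fix a description $\bar\zeta$ of $z$, and enlarge $U^p$ to contain its support. Let $E = U^p \setminus \supp\mu^p_I$. Any extension obtained by cutting $I$ into gaps whose names avoid $E$ is fresh.

\medskip
\noindent\emph{Case 1: some $w \in H$ has a description $\bar\eta$ which avoids $E$.} If $w \in O$, add $w$ by a fresh extension. Otherwise there are $z_1 < w < z_2$ with $z_1,z_2 \in O$. An automorphism taking $z_1$ to $z_2$ takes $w$ to a point $w' > z_2$. Apply Lemma \ref{lem:cofinal} in the order $I_{>w}$, with $T = E$, to the set of descriptions $\bar \mu$ of points of $I_{>w}$ such that
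\[ [\eta^-] + 1 + [\mu^-] \cong [\eta^-] \qquad\text{and}\qquad [\mu^+] \cong [\eta^+]. \]
These describe exactly the points above $w$ in its $\Aut(I)$-orbit. We get $w'' \geq w'$ in that orbit such that $M = (w,w'')$ has a name avoiding $E$.

We have $z_2 \in M$, $I_{<w} + 1 + M \cong I_{<w}$, and $M + 1 + I_{>w} \cong I_{>w}$. Hence
\[ I \cong I_{<w} + 1 + M + 1 + M + 1 + \cdots + 1 + M + 1 + I_{>w}, \]
with $N+1$ copies of $M$, and each copy meets $O$. Let $p'$ be the fresh extension of $p$ which cuts $I$ in this way, using names that avoid $E$.

Apply Lemma \ref{lem:guard}(3) to $p'$, obtaining $q$ and a set $T$ of at most $N$ new witnesses. Each occurs inside at most one gap of $p'$, so there is a copy $M^*$ of $M$ inside which none occurs. If $q$ contains a point of $O$ we are done. Otherwise some gap $J$ of $q$ inside $M^*$ meets $O$.

Consider the assertion that names $\chi^-,\chi^+$ describe, in $J$, a point of $O$. It is a conjunction of three relations (N2): one which splits $J$, and one for each of $\zeta^-$ and $\zeta^+$. Its other parameters are $\bar\zeta$, names of gaps of $p'$, and names of gaps of $q$ inside $M^*$. All of these avoid $T$. So by Lemma \ref{lem:move} we can choose $\chi^-,\chi^+$ to avoid $T$. Add the corresponding point to $q$, with these names for the two new gaps. The members of $T$ are still witnesses.

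\medskip
\noindent\emph{Case 2: no point of $H$ has a description which avoids $E$.} Write $I = I^- + H + I^+$. Each of the three parts is invariant under $\Aut(I)$. Apply Lemma \ref{lem:guard}(3) to $p$, obtaining $q$ and the set $T$ of new witnesses $t_i$. Let
\[ E' = E \cup \{t_i : s_i \in \supp\mu^p_I\}. \]
For each $i$ such that $t_i$ is defined, $E'$ contains $s_i$ or $t_i$. So the witnesses survive if we cut a gap of $q$ into gaps each of which has a name avoiding $T$ or a name avoiding $E'$.

By (F1) and the choice of the $t_i$, the names of the gaps of $q$ inside $I$ avoid $E'$. The sides of a point of $q$ in $I$ are finite sums of these gaps and single points. So by Lemma \ref{lem:move}, every point of $q$ in $I$ has a description avoiding $E'$. No such point is in $H$, and hence $H$ is contained in one gap $(a,b)$ of $q$. We add $z$ to $q$. We show how to treat $(a,z)$; the interval $(z,b)$ is symmetric.

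If $a$ is the left endpoint of $I$, give $(a,z)$ the name $\zeta^-$, which avoids $T$. Otherwise $a \in I^-$. Consider the descriptions $\bar\mu$ of points of $I$ such that $\bar\mu$ avoids $E$ and $\bar\zeta \not\preceq \bar\mu$. The second requirement says that the points described lie in $I^-$. This set of descriptions is definable from $\mu^p_I$, $\bar\zeta$, and the elements of $E$, all of which avoid $T$. By Lemma \ref{lem:cofinal}, some $a' \in I^-$ with $a' \geq a$ has a description $\bar\eta$ avoiding $E \cup T$.

Let $x$ be any point in the orbit of $a'$. We claim that $(x,z)$ has a name avoiding $T$. An automorphism of $I$ can be restricted to $I^-$ and then extended by the identity, so the order type of $(x,z)$ is the same for all such $x$. Therefore a valid name $\chi$ has this order type as its value exactly when
\[ [\zeta^-] \cong [\eta^-] + 1 + [\chi] \qquad\text{and}\qquad [\eta^+] \cong [\chi] + 1 + [\zeta^+]. \]
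As $\bar\eta$ and $\bar\zeta$ avoid $T$, Lemma \ref{lem:move} gives such a $\chi$ avoiding $T$.

If $a' = a$, this finishes the argument. Otherwise let $\bar\nu$ be a description of $a$ avoiding $E'$. Any name $\chi$ for $(a,a')$ satisfies
\[ [\eta^-] \cong [\nu^-] + 1 + [\chi] \qquad\text{and}\qquad [\nu^+] \cong [\chi] + 1 + [\eta^+]. \]
By Lemma \ref{lem:move}, these relations have a solution $\chi$ avoiding $E'$. So there is $x > a$ in the orbit of $a'$ such that $(a,x)$ has a name avoiding $E'$. Since $x \in I^-$, we have $x < z$. Add $x$ as well, with this name for $(a,x)$ and a name avoiding $T$ for $(x,z)$.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{thm:copy}]
List $\F$ as $f_0,f_1,\ldots$, and list the tasks and the points of $\LL$. Begin with a condition whose tuple is empty. At stage $N$, extend the current condition as follows.
\begin{enumerate}
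\item Extend freshly so as to guard some vertex $s_N$ against $f_N$, by Lemma \ref{lem:guard}(1).
\item Extend freshly into the $N$th task.
\item For each $i \leq N$ in turn, if some fresh extension defeats $f_i$, pass to one.
\item Add the $N$th point of $\LL$ by Proposition \ref{prop:insert}, still guarding $s_i$ against $f_i$ for all $i \leq N$.
\end{enumerate}
Once $s_i$ is chosen, every later condition guards it against $f_i$. The union of the tuples is an enumeration $g$ of $\LL$, and $g$ is good by Lemma \ref{lem:tasks}.

Suppose that $f_i(\LL_g)$ is a copy of $\A_G$. Then $s_i = v_n$ for some $n$. By (G2), all sufficiently late conditions pin $s_i$ for $f_i$. By Lemma \ref{lem:guard}(2), step (3) eventually produces a condition which defeats $f_i$. But $g$ extends this condition and succeeds for $f_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
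Let $\A = \A_G$ and $Y = \LL_g$, with $g$ as in Theorem \ref{thm:copy}. Then (2) holds.

If $L$ has a basic name, then $1 + L + 1$ is a summand of $\LL$. So $L$ is isomorphic to the interval between two points of $Y$, and $Y$ computes a copy of $L$. Now let $L$ be as in (1). By the Baire category theorem, there is $f \in \F$ such that $f(\A_h) \cong L$ for nonmeager many enumerations $h$. Some tuple forces this, and so $L$ has a basic name.
\end{proof}

For the next two proofs, fix a notation for each computable ordinal $\alpha$, and let $\F$ contain all the maps
\[ X \mapsto \{m : \Phi_e^{X^{(\alpha)}}(m){\downarrow} = 1\}. \]
Take $\A$ and $Y$ as in the proof of Theorem \ref{thm:borel}. Then no $Y^{(\alpha)}$ computes a copy of $\A$. By \cite{HKSS} some graph has the same degree spectrum as $\A$, so we may argue with $\A$ itself.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that either of the two equalities held. Then for every copy $C$ of $\A$, the set $C^{(\alpha)}$ would compute a copy of $L$. So $Y \in \Sp(L)$. Using the equality again, $Y^{(\beta)}$ would compute a copy of $\A$, a contradiction.
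\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Let $X_0$ be any copy of $\A$. Only countably many linear orders $K$ have a copy of the form $f(X_0)$ with $f \in \F$. If such a $K$ has no basic name, then for each $f \in \F$ the set of enumerations $h$ with $f(\A_h) \cong K$ is meager. Let $X_1 = \A_h$ for some $h$ outside all of these sets. Any linear order as in (1) now has a basic name, and so has a $Y$-computable copy. The graph in (2) is any graph with the same spectrum as $\A$.
\end{proof}

Hyperarithmetic reducibility is not generated by countably many Borel maps, so there is one natural case left between Theorem \ref{thm:borel} and Proposition \ref{prop:hyperjump}.

\begin{question}
Given a structure $\A$, must there be a linear order $L$ such that, for all $X$, the structure $\A$ has a $\Delta^1_1(X)$ copy if and only if $L$ does?
\end{question}

\section{Proof of Proposition \ref{prop:hyperjump}}

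We use two known results. The reduction of Friedman and Stanley \cite{FS89} is a computable operator $\Lambda$ from graphs to linear orders such that $C \cong C'$ if and only if $\Lambda(C) \cong \Lambda(C')$. The Gandy basis theorem (see \cite{CY}) says that every nonempty $\Sigma^1_1(X)$ set has a member $C$ with $\mathcal{O}^{X \oplus C} \equiv_T \mathcal{O}^X$.

\begin{proof}[Proof of Proposition \ref{prop:hyperjump}]
We may assume that $\A$ is infinite. Let $L = \Lambda(\A)$. Then $\Sp(\A) \subseteq \Sp(L)$, which gives one inclusion. Conversely, let $X$ compute a copy $K$ of $L$. The copies of $\A$ are exactly the graphs $C$ with $\Lambda(C) \cong K$, so they form a nonempty $\Sigma^1_1(X)$ set. Choose $C$ in this set by the Gandy basis theorem. Then $X \oplus C \in \Sp(\A)$, and its hyperjump has the same degree as that of $X$.
\end{proof}

\end{document}
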